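\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Del}[1]{\Delta^{(#1)}}
\newcommand{\fl}[1]{\left\lfloor \frac{#1}{n}\right\rfloor}

\begin{document}

\title{A short proof of the formula for the rank in complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Cori and Y. Le Borgne found a formula for the Baker--Norine rank of a
parking configuration on the complete graph $K_n$, and so obtained an
algorithm of linear arithmetic complexity for the rank.

We give a short proof of their formula, starting from the definition of the
rank. It attaches $n$ integers to an arbitrary configuration. The removal of
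a token lowers exactly one of them, and the largest can always be lowered. It
follows that the rank is one less than the sum of those which are positive.
The same integers give quick proofs of the Riemann--Roch formula on $K_n$ and
of the expression of Cori and Le Borgne for the generating function of degree
and rank.
\end{abstract}

\maketitle

Place an integer number of tokens, possibly negative, on each vertex of the
complete graph $K_n$. A move, called a toppling, makes one vertex give a token
to each of the others, and the game is won when no vertex is in debt. Suppose
that an opponent may take away tokens before the game starts. The least number
he has to take to make winning impossible, minus one, is the \emph{rank} of
the configuration. This parameter was defined for all graphs by M. Baker and
S. Norine \cite{BN}, who proved that it obeys a Riemann--Roch formula.

The main result of R. Cori and Y. Le Borgne in \cite{CL13,CL16} is an explicit
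formula for the rank on $K_n$, stated below as Theorem~\ref{th:CL}. Their
proof has several stages. The theory of parking configurations tells when the
game can be won. An exchange argument shows that taking a token from an empty
vertex of an effective parking configuration lowers the rank. The return to a
parking configuration after this step is described by a conjugation of Dyck
words, and the iterates of this operation are counted by induction.

Two other formulas have been found since. N. Folinsbee and J. Friedman
\cite{FF} obtained one by computing the M\"obius inverse of the rank function,
with the help of an idea from \cite{CL13}. H. Aono, E. Burkholder, O. Craig,
K. Dikobe, D. Jensen and E. Norris \cite{ABC} wrote the rank of suitably
normalized configurations as a sum of $n$ positive parts, minus one. They
deduced this from the theorem of Cori and Le Borgne by a case analysis.

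The purpose of this note is to show that a sum of $n$ positive parts can be
read directly from the definition of the rank, provided that the configuration
is \emph{not} normalized (Theorem~\ref{th:sym}). The formula of Cori and
Le Borgne then follows by one Euclidean division. The argument uses no result
on chip firing, and needs neither Dyck words nor the cyclic lemma.
Theorem~\ref{th:sym} is equivalent to the formulas of \cite{FF} and
\cite{ABC}, as Remark~\ref{rem:compare} explains, so our contribution is the
proof. The plan of lowering the rank one token at a time comes from
\cite{CL13}, where topplings on $K_n$ are also studied modulo $n$.

The proof is complete at the end of Section~\ref{sec:parking}. The rest of the
note recovers from it the linear algorithm, the Riemann--Roch formula on $K_n$
and the enumerative theorem of \cite{CL13}. The theorem of Baker and Norine
for general graphs is neither used nor reproved.

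\section{Configurations on the complete graph}

We keep the notation of \cite{CL13}. A \emph{configuration} on $K_n$ is a
vector $f=(f_1,\dots,f_n)\in\Z^n$, and its \emph{degree} $\deg(f)$ is the sum
of its entries. We write $\eps^{(i)}$ for the $i$-th unit vector, and
$\chi(P)$ for $1$ or $0$ according as the assertion $P$ is true or false.

\subsection{Effective configurations and rank}

Toppling the $i$-th vertex subtracts from $f$ the configuration
\[
\Del{i}=n\eps^{(i)}-(1,1,\dots,1).
\]
A configuration is \emph{effective} if it has no negative entry. We say that
$f$ is \emph{$L_G$-effective} (here $G=K_n$) if $f-\sum_i a_i\Del{i}$ is
effective for some integers $a_1,\dots,a_n$.

\begin{definition}
The \emph{rank} $\rho(f)$ is such that $1+\rho(f)$ is the least degree of an
effective configuration $\lambda$ for which $f-\lambda$ is not
$L_G$-effective.
\end{definition}

\subsection{The counters of a configuration}

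\begin{definition}
The \emph{counters} of $f$ are the integers
\[
c_t(f)=1+t+\sum_{i=1}^n\fl{f_i-t},\qquad t\in\Z .
\]
\end{definition}

We have $c_{t+n}(f)=c_t(f)$, so that there are $n$ counters, indexed by the
residues modulo $n$. All congruences below are modulo $n$. The integer
$\lfloor a/n\rfloor$ drops by one when $a\equiv0$ is replaced by $a-1$, and
does not change when $a\not\equiv 0$. Hence
\begin{align}
c_t(f-\eps^{(i)})&=c_t(f)-\chi(f_i\equiv t),\label{eq:token}\\
c_{t+1}(f)&=c_t(f)+1-m_t,\label{eq:step}
\end{align}
where $m_t$ is the number of indices $i$ such that $f_i\equiv t$.

\begin{propo}\label{prop:eff}
A configuration is $L_G$-effective if and only if one of its counters is
positive.
\end{propo}

\begin{proof}
Let $a_1,\dots,a_n$ be integers with sum $-t$. The $i$-th entry of
$f-\sum_j a_j\Del{j}$ is $f_i-t-na_i$, so this configuration is effective if
and only if $a_i\le\lfloor (f_i-t)/n\rfloor$ for all $i$. Integers with these
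upper bounds and with sum $-t$ exist if and only if the bounds add up to at
least $-t$, that is, if and only if $c_t(f)\ge1$.
\end{proof}

\section{The rank in the complete graph}

\subsection{A formula for all configurations}

\begin{theorem}\label{th:sym}
For every configuration $f$ on $K_n$,
\[
1+\rho(f)=\sum_{t=0}^{n-1}\max(0,c_t(f)).
\]
\end{theorem}

\begin{proof}
Let $R(f)$ be the right hand side. By Proposition~\ref{prop:eff}, $1+\rho(f)$
is the least number of tokens whose removal brings $R$ down to $0$. By
\eqref{eq:token},
\begin{equation}\label{eq:R}
R(f-\eps^{(i)})=R(f)-\chi\bigl(c_{f_i}(f)\ge1\bigr),
\end{equation}
so at least $R(f)$ tokens have to be removed.

To see that $R(f)$ tokens suffice, it is enough to find, whenever $R(f)>0$,
one token whose removal lowers $R$. Choose $t$ such that $c_t(f)$ is maximal.
This counter is positive. Since $c_{t+1}(f)\le c_t(f)$, equation
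\eqref{eq:step} shows that $f_i\equiv t$ for some $i$. Then \eqref{eq:R} gives
$R(f-\eps^{(i)})=R(f)-1$.
\end{proof}

\subsection{Parking configurations}\label{sec:parking}

A configuration $f$ is a \emph{parking configuration} if its first $n-1$
entries, once put in weakly increasing order, satisfy $0\le f_i<i$. There is
no condition on $f_n$. Reordering entries does not change the rank, so we may
suppose that $f$ is \emph{sorted}, that is, $f_1\le\dots\le f_{n-1}$. Its
\emph{heights} are then
\[
\eta_i=i-1-f_i,\qquad 1\le i\le n-1 .
\]
These are the heights of the word $\phi(f)$ of \cite{CL13}, in which the
$i$-th letter $a$ comes after $i-1$ letters $a$ and $f_i$ letters $b$.

\begin{theorem}[Cori and Le Borgne {\cite[Theorem 5]{CL13},
\cite[Theorem 12]{CL16}}]\label{th:CL}
Let $n\ge2$ and let $f$ be a sorted parking configuration on $K_n$. Write
$f_n+1=q(n-1)+r$ with $q\in\Z$ and $0\le r<n-1$. Then
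\[
1+\rho(f)=\sum_{j=1}^{n-1}\max\bigl(0,\;q-\eta_j+\chi(j\le r)\bigr).
\]
\end{theorem}

\begin{proof}
Fix $f_1,\dots,f_{n-1}$ and let the last entry increase to $f_n$, starting
from a value so low that no counter is positive. By \eqref{eq:R}, the step
from $s-1$ to $s$ adds $1$ to $R$ if $c_s(f_1,\dots,f_{n-1},s)\ge1$, and adds
nothing otherwise. So by Theorem~\ref{th:sym}, $1+\rho(f)$ is the number of
integers $s\le f_n$ for which
\[
b(s)=s+\sum_{i=1}^{n-1}\fl{f_i-s}
\]
is non-negative.

Write $s=p(n-1)+j-1$ with $p\in\Z$ and $1\le j\le n-1$. Then
$s=pn+f_j+\eta_j-p$, which gives
\[
b(s)=j-1+\sum_{i=1}^{n-1}\fl{(f_i-f_j)+(p-\eta_j)} .
\]
The difference $f_i-f_j$ lies in $[-n,0]$ for $i\le j$, and in $[0,n]$ for
$i\ge j$.
\begin{itemize}
\item If $p\ge\eta_j$, the $j-1$ terms with $i<j$ are at least $-1$ and the
others are at least $0$, so $b(s)\ge0$.
\item If $p<\eta_j$, the $j$ terms with $i\le j$ are at most $-1$ and the
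others are at most $0$, so $b(s)<0$.
\end{itemize}
Finally $s\le f_n$ means $p(n-1)+j\le q(n-1)+r$, that is,
$p<q+\chi(j\le r)$. For each $j$ we are therefore counting the integers $p$
such that $\eta_j\le p<q+\chi(j\le r)$, and their number is the $j$-th term of
the formula.
\end{proof}

The only hypothesis used is $f_1\le\dots\le f_{n-1}\le f_1+n$. The formula
thus holds for all the configurations called compact and sorted in
\cite{CL13}.

\subsection{Algorithm}

Theorem~\ref{th:sym} gives the rank of any configuration in $O(n)$ arithmetic
operations, with no need to find an equivalent parking configuration:
\begin{itemize}
\item divide each $f_i$ by $n$; the quotients give $c_0$, and the remainders
give $m_0,\dots,m_{n-1}$;
\item compute $c_1,\dots,c_{n-1}$ by \eqref{eq:step};
\item add the positive counters and subtract $1$.
\end{itemize}

As an example take $f=(0,0,0,1,1,1,4,7,7,9,26)$ on $K_{11}$, which is also
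treated in \cite{CL13}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$t$   &0&1&2&3&4&5&6&7&8&9&10\\ \hline
$m_t$ &3&3&0&0&2&0&0&2&0&1&0\\
$c_t$ &3&1&$-1$&0&1&0&1&2&1&2&2\\ \hline
\end{tabular}
\end{center}

\noindent
The positive counters add up to $13$, so $\rho(f)=12$. In Theorem~\ref{th:CL}
we have $q=2$ and $r=7$, and the sum is $3+2+1+1+0+0+1+2+1+2=13$.

\begin{remark}\label{rem:compare}
Let $r_j$ be the remainder of $f_j-t$ modulo $n$, so that
$\deg(f)=r_1+\dots+r_n+n(c_t(f)-1)$. Then $\max(0,c_t(f))$ is the number of
$k\ge0$ such that $r_1+\dots+r_{n-1}+kn\le\deg(f)$. Putting $i=r_{n-1}+kn$
turns Theorem~\ref{th:sym} into the formula of \cite{FF}:
\[
1+\rho(f)=\Bigl|\Bigl\{i\ge0 \;:\;
\sum_{j=1}^{n-2}\bigl((f_j-f_{n-1}+i)\bmod n\bigr)\le\deg(f)-i\Bigr\}\Bigr| .
\]
Also, adding $k$ to every entry of $f$ permutes the counters cyclically and
adds $k$ to each of them. So the integers $c_t(f)-1$ form what \cite{ABC}
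calls the splitting type of $f$.
\end{remark}

\subsection{The Riemann--Roch formula on $K_n$}

The identity $\sum_{t=0}^{n-1}\lfloor (a-t)/n\rfloor=a-n+1$ gives
\begin{equation}\label{eq:sum}
\sum_{t=0}^{n-1}c_t(f)=\deg(f)+n-\binom n2 .
\end{equation}

\begin{coro}[Baker and Norine \cite{BN}, case of $K_n$]
Let $\kappa=(n-3,\dots,n-3)$. For every configuration $f$ on $K_n$,
\[
\rho(f)-\rho(\kappa-f)=\deg(f)+n-\binom n2 .
\]
\end{coro}

\begin{proof}
From $\lfloor (n-1-a)/n\rfloor=-\lfloor a/n\rfloor$ we get
$c_t(\kappa-f)=-c_{-t-2}(f)$. By Theorem~\ref{th:sym} the left hand side is
therefore the sum of all the counters of $f$, and \eqref{eq:sum} applies.
\end{proof}

\section{Enumeration by degree and rank}

Following \cite{CL13}, let
\[
\mathbb L(x,y;z)=\sum_{n\ge1}z^{n-1}\sum_f
x^{\rho(f)+1}\,y^{\binom{n-1}2+\rho(f)-\deg(f)},
\]
where $f$ runs over the sorted parking configurations on $K_n$. Let $C(q,z)$
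be Carlitz's series, which counts Dyck words by area and semi-length. In terms
of heights, it is the sum of $q^{h_1+\dots+h_k}z^k$ over all sequences of
$k\ge0$ non-negative integers with $h_1=0$ and $h_{i+1}\le h_i+1$.

\subsection{Words of counters}

Let $W_n$ be the set of words $u=u_1\cdots u_n$ on the alphabet $\Z$ such that
\[
u_{k+1}\le u_k+1\quad(1\le k<n),\qquad u_1\le u_n .
\]
We shall use the cyclic lemma \cite{DM} in the form due to Pollak (see
\cite{FR}): given integers $a_1,\dots,a_{n-1}$, there is exactly one residue
$a$ modulo $n$ such that the remainders of the $a_i+a$ modulo $n$ are the
first $n-1$ entries of a parking configuration.

\begin{lemma}\label{lem:words}
The map $f\mapsto u(f)=c_{f_n+1}(f)\cdots c_{f_n+n}(f)$ is a bijection from
the sorted parking configurations on $K_n$ onto $W_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:step} and $m_{f_n}\ge1$, the word $u(f)$ belongs to $W_n$. Given
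$u\in W_n$, put $\mu_k=1+u_k-u_{k+1}$ for $k<n$, and $\mu_n=u_n-u_1$. These
integers are non-negative and their sum is $n-1$. By \eqref{eq:step}, the
difference $u(f)-u$ is constant if and only if, for each $k$, exactly $\mu_k$
indices $i<n$ satisfy $f_i\equiv f_n+k$. By the cyclic lemma, this holds for
exactly one choice of the sorted parking entries $f_1,\dots,f_{n-1}$ and of
the residue of $f_n$. Adding $n$ to $f_n$ adds $1$ to every letter of $u(f)$,
so exactly one $f_n$ with that residue makes the constant zero.
\end{proof}

\subsection{The generating function}

\begin{theorem}[Cori and Le Borgne {\cite[Theorem 6]{CL13}}]
With $A=C(x,xz)$ and $B=C(y,yz)$,
\[
\mathbb L(x,y;z)=\frac{1-xy}{(1-x)(1-y)}\cdot\frac{A+B-AB}{1-zAB}.
\]
\end{theorem}

\begin{proof}
Give a letter $k$ the weight $zx^k$ if $k\ge0$ and $zy^{-k}$ if $k\le0$. The
weight of a word is the product of the weights of its letters. For a condition
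$P$, let $[P]$ be $z^{-1}$ times the total weight of the words of
$\bigcup_{n\ge1}W_n$ satisfying $P$. By Theorem~\ref{th:sym} and
\eqref{eq:sum}, the word $u(f)$ has weight $z$ times the monomial of $f$ in
$\mathbb L$. So Lemma~\ref{lem:words} gives
$\mathbb L=[u_1\ge0]+[u_1<0]$.

The map $u\mapsto u_2\cdots u_n(u_1+1)$ is a permutation of $W_n$, which shows
that
\[
[u_n>0]=x\,[u_1\ge0],\qquad [u_1<0]=y\,[u_n\le0].
\]
Since $u_1\le u_n$, both $[u_1\ge0]-[u_n>0]$ and $[u_n\le0]-[u_1<0]$ are equal
to
\[
D=[u_1=u_n=0]-[u_1<0<u_n].
\]
Hence
\[
\mathbb L=\frac{D}{1-x}+\frac{yD}{1-y}=\frac{1-xy}{(1-x)(1-y)}\,D .
\]

To compute $D$ we cut words at their zeros, much as walks are cut in
\cite{CL13}. Among words with $u_{k+1}\le u_k+1$, call \emph{positive block} a
word which is empty or has positive letters and begins with $1$. Call
\emph{negative block} a word which is empty or has negative letters and ends
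with $-1$. Subtracting $1$ from each letter shows that positive blocks have
total weight $A$. Reversing words and changing signs shows that negative
blocks have total weight $B$.

A negative letter is never followed by a positive one. So the possible factors
between two consecutive zeros are exactly the concatenations of a positive
block and a negative block, in this order. This gives
$[u_1=u_n=0]=1/(1-zAB)$. A word with $u_1<0<u_n$ factors uniquely into a
non-empty negative block, a word beginning and ending with $0$, and a
non-empty positive block. Therefore
\[
D=\frac{1-(B-1)(A-1)}{1-zAB}=\frac{A+B-AB}{1-zAB}.\qedhere
\]
\end{proof}

\end{document}
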